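\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[The Waring--Goldbach problem: a short proof]{On the Waring--Goldbach problem\\ for large powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P32, 11L15, 11P05, 11P55.}

\begin{abstract}
We give a short proof of the bound of Kumchev and Wooley for the function $H(k)$ in the Waring--Goldbach problem for large $k$, in the sharper form
$$H(k)\le (4k-2)\log k-(4\log 2-2)k+19.$$
The argument combines the simplest diminishing ranges with an estimate for monomial Weyl sums that saves asymptotically twice the usual exponent.
\end{abstract}
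\maketitle

\section{Introduction}
Kumchev and Wooley \cite{KW2016, KW2017} have shown that the modern forms of Vinogradov's mean value theorem reduce the number of variables needed in the Waring--Goldbach problem. This note offers a more direct route from the mean value theorem to their main result. To state it, let $k$ be a natural number, and for each prime $p$ let $p^\tau$ be the exact power of $p$ dividing $k$. Put $\gamma=\tau+2$ if $p=2$ and $k$ is even, put $\gamma=\tau+1$ in all other cases, and write $K(k)=\prod_{(p-1)|k}p^\gamma$. Then $H(k)$ is the smallest $s$ for which the equation
\[
p_1^k+\dots+p_s^k=n
\]
is soluble in primes for all large $n\equiv s\pmod{K(k)}$.

Hua (see \cite{Hua65}) proved that $H(k)\le k(4\log k+2\log\log k+O(1))$. For large $k$ this was lowered to $(4k-2)\log k+k-7$ in \cite{KW2016}. After Bourgain, Demeter and Guth \cite{BDG2016} settled the main conjecture in Vinogradov's mean value theorem, it was lowered again in \cite[Theorem 1]{KW2017} to
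\begin{equation}\label{1.1}
H(k)\le (4k-2)\log k-(2\log 2-1)k-3.
\end{equation}
We know of no other proof of \eqref{1.1}, and of no improvement. In particular, the linear bound in Waring's problem due to Chow and Dietmann \cite{CD2026} uses variables with many prime factors, and does not cover $H(k)$. Our argument proves \eqref{1.1} and doubles its second term.

\begin{theorem}\label{th1}
For every $k\ge 6$, one has
\[
H(k)\le (4k-2)\log k-(4\log 2-2)k+19.
\]
In particular, the bound \eqref{1.1} holds for all $k\ge 57$.
\end{theorem}

For $7\le k\le 20$, the numerical bounds tabulated in \cite[Theorem 2]{KW2017} are better than this, and we do not reprove them. The one new ingredient behind Theorem \ref{th1} concerns the sum
\[
f(\alpha;X)=\sum_{X<x\le 2X}e(\alpha x^k).
\]

\begin{theorem}\label{th2}
Let $k\ge 6$ and $\sigma=2/(k+3)^2$. Suppose that $\alpha$ is real, and that $a$ and $q$ are coprime integers with $1\le q\le X^{k/2}$ and $|q\alpha-a|\le X^{-k/2}$. Then
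\[
f(\alpha;X)\ll \frac{q^{-1/k}X}{1+X^k|\alpha-a/q|}+X^{1-\sigma}.
\]
\end{theorem}

The exponent $\sigma$ exceeds the customary $1/(k(k-1))$ once $k\ge 10$. Vinogradov's method, as presented in \cite[Chapter 5]{Vau97}, translates the variable of summation so as to produce about $X$ well-spaced coefficient vectors. We translate and also dilate, and so produce nearly $X^2$ of them. Shifting by multiples of auxiliary primes is a device from the method of Burgess \cite{Bur62}, which Heath-Brown and Pierce \cite{HBP2015} combined with Vinogradov's mean value theorem to bound mixed character sums. The closest antecedent of Theorem \ref{th2} known to us is the work of Kerr \cite{Ker2018}, who obtained a gain of this kind when $\alpha=a/q$, the modulus $q$ is prime, and $X$ is not too small in terms of $q$. What we add is an elementary spacing lemma valid for all real $\alpha$. For translations alone, the passage from two close coefficient vectors to a rational approximation is familiar; see Hu \cite{Hu2026} for a recent version.

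With the customary exponent, the classical scheme of Vinogradov and Hua misses \eqref{1.1} by about $k$ variables. The proof in \cite{KW2017}, whose four lemmata are adapted from \cite{KW2016}, therefore joins two refined systems of diminishing ranges. One of them rests on Vaughan's iteration \cite{Vau86}, with a Hardy--Littlewood dissection for a differenced Weyl sum at every step. That proof also draws on power-saving estimates for sums over primes \cite{Kum06, Kum13}, enlarged major arcs \cite{Liu12}, and a method of Zhao \cite{Zha14}. Theorem \ref{th2} lets us drop all of these and return to the classical scheme. Apart from the mean value theorem itself, we quote only the Siegel--Walfisz theorem and standard results from the books \cite{Hua65, Vau97}. In \S2 we prove Theorem \ref{th2} and deduce one mean value estimate. Theorem \ref{th1} then follows in \S3 by a routine application of the circle method.

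From now on $k\ge 6$ is fixed, $\sigma=2/(k+3)^2$, and $X$ is large in terms of $k$. Estimates involving $\eps$ hold for every $\eps>0$, and implied constants may depend on $k$ and $\eps$. The letters $p$ and $p'$ denote primes. As usual, $e(z)=e^{2\pi \mathrm{i}z}$, and $\|z\|$ is the distance from $z$ to the nearest integer.

\section{Estimates for exponential sums}
We use three known results. The first is the critical case of Vinogradov's mean value theorem \cite[Theorem 1.1]{BDG2016}. With
\[
T(\bbeta)=\sum_{1\le h\le Y}e(\beta_1h+\dots+\beta_kh^k)\quad\text{and}\quad w=\tfrac12k(k+1),
\]
it asserts that
\begin{equation}\label{2.1}
\int_{[0,1)^k}|T(\bbeta)|^{2w}\dd\bbeta\ll Y^{w+\eps}.
\end{equation}
The second is the large sieve in $k$ dimensions \cite[Lemma 5.3]{Vau97}. Let $N_j\ge 1$ and $\delta_j>0$ for $1\le j\le k$. Let $\mathcal B\subset\mathbb R^k$ be a finite set in which any two distinct points $\bbeta,\bbeta'$ satisfy $\|\beta_j-\beta_j'\|>\delta_j$ for some $j$. Then, for complex numbers $c(\bn)$ supported on the integer vectors with $1\le n_j\le N_j$,
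\begin{equation}\label{2.2}
\sum_{\bbeta\in\mathcal B}\Bigl|\sum_{\bn}c(\bn)e(\bn\cdot\bbeta)\Bigr|^2\ll \prod_{j=1}^k(N_j+\delta_j^{-1})\sum_{\bn}|c(\bn)|^2.
\end{equation}
The third is the major arc estimate
\begin{equation}\label{2.3}
f(\alpha;X)\ll \frac{q^{-1/k}X}{1+X^k|\alpha-a/q|}+(q+X^k|q\alpha-a|)^{1/2+\eps},
\end{equation}
valid for all real $\alpha$ whenever $q\ge1$ and $(a,q)=1$. This is \cite[Theorems 4.1 and 4.2]{Vau97} together with the bound $\int_X^{2X}e(\beta z^k)\dd z\ll X(1+X^k|\beta|)^{-1}$, which follows on integrating by parts.

Now let $\alpha$, $a$ and $q$ satisfy the hypotheses of Theorem \ref{th2}, and put
\[
Y=X^{5/k}\quad\text{and}\quad D=X^{1-5/k-2/k^2},\quad\text{so that}\quad DY=X^{1-2/k^2}.
\]
Let $\mathcal P$ be the set of primes in $(D,2D]$ not dividing $q$. As $q$ has $O(1)$ prime factors exceeding $D$, we have $|\mathcal P|\gg D/\log X$. Let $\mathcal A$ be the set of pairs $(x,p)$ with $X<x\le 2X$, $p\in\mathcal P$ and $p\nmid x$. To each such pair we attach the vector $\bbeta(x,p)$ with coordinates
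\[
\beta_j(x,p)=\binom kj\alpha x^{k-j}p^j\quad(1\le j\le k).
\]
These are the coefficients of $h,\dots,h^k$ in $\alpha(x+ph)^k$. We show that the vectors are well spaced unless $\alpha$ lies in a range covered by \eqref{2.3}.

\begin{lemma}\label{lem2.1}
Suppose that two distinct pairs $(x,p)$ and $(y,p')$ in $\mathcal A$ satisfy
\begin{equation}\label{2.4}
\|\beta_j(x,p)-\beta_j(y,p')\|\le Y^{-j}\quad(1\le j\le k).
\end{equation}
Then $q+X^k|q\alpha-a|\ll X^{2-3/k}$.
\end{lemma}

\begin{proof}
Put $m=k!\,(yp-xp')$. The fractions $x/p$ and $y/p'$ are in lowest terms, and hence are distinct. Thus
\[
0<|m|\ll XD\le X^{2-5/k}.
\]
Write $d_j=x^{k-j}p^j-y^{k-j}(p')^j$. Since $\binom kj$ divides $k!$, it follows from \eqref{2.4} that $\|k!\,\alpha d_j\|\ll Y^{-j}$. We eliminate the powers of $y$ and $p'$ by means of the identity
\[
yd_j-p'd_{j-1}=(yp-xp')x^{k-j}p^{j-1}.
\]
As $DY\le X$, this shows that there are integers $b_j$ and real numbers $\eta_j$ with
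\begin{equation}\label{2.5}
\alpha mx^{k-j}p^{j-1}=b_j+\eta_j\quad\text{and}\quad \eta_j\ll XY^{-j}\quad(2\le j\le k).
\end{equation}

The left hand sides in \eqref{2.5} form a geometric progression with ratio $p/x$, whence
\[
pb_j-xb_{j+1}=x\eta_{j+1}-p\eta_j\ll X^2Y^{-j-1}\quad (2\le j<k).
\]
Let $r=\lfloor k/2\rfloor-1$. Then $r\ge 2$ and $Y^{r+1}\ge X^{5(k-1)/(2k)}\ge X^{25/12}$. For $r\le j<k$ the integer $pb_j-xb_{j+1}$ is therefore $O(X^{-1/12})$, and so it vanishes. Hence $p^{k-r}b_r=x^{k-r}b_k$. Since $p\nmid x$, we have $b_k=bp^{k-r}$ for some integer $b$. Taking $j=k$ in \eqref{2.5} and dividing by $p^{k-1}$, we obtain
\begin{equation}\label{2.6}
|\alpha m-bp^{1-r}|\ll XD(DY)^{-k}\le X^{2-k-3/k}.
\end{equation}

It remains to compare this approximation with $a/q$. Since $p^{r-1}\ll X^{k/2-2}$, we have
\[
|amp^{r-1}-bq|\le p^{r-1}\bigl(|m|\,|q\alpha-a|+q\,|\alpha m-bp^{1-r}|\bigr)\ll X^{-3/k},
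\]
and so $amp^{r-1}=bq$. But $q$ is coprime to $ap$, and thus $q$ divides $m$. Consequently $q\le|m|\ll X^{2-5/k}$, and
\[
|q\alpha-a|\le|m|\,|\alpha-a/q|=|\alpha m-bp^{1-r}|.
\]
The lemma now follows from \eqref{2.6}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th2}]
If \eqref{2.4} holds for two distinct pairs in $\mathcal A$, then by Lemma \ref{lem2.1} the last term in \eqref{2.3} is $O(X^{1-1/k})$, which suffices. Suppose then that there are no such pairs.

We may write $T(\bbeta)^w=\sum_\bn c(\bn)e(\bn\cdot\bbeta)$, where $1\le n_j\le wY^j$. By Parseval's identity and \eqref{2.1}, one has $\sum_\bn|c(\bn)|^2\ll Y^{w+\eps}$. Hence \eqref{2.2}, with $\delta_j=Y^{-j}$, gives
\begin{equation}\label{2.7}
\sum_{(x,p)\in\mathcal A}|T(\bbeta(x,p))|^{2w}\ll Y^{2w+\eps}.
\end{equation}
Next, let $p\in\mathcal P$ and $1\le h\le Y$. Shifting the range of summation by $ph$, and then discarding the multiples of $p$, we find that
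\[
f(\alpha;X)=\sum_{\substack{X<x\le 2X\\ p\nmid x}}e\bigl(\alpha(x+ph)^k\bigr)+O(DY+X/D).
\]
Here $X/D\le DY\le X^{1-\sigma}$, because $k\ge6$. We average over $p$ and $h$, and apply H\"older's inequality and \eqref{2.7}. Since $|\mathcal A|\ll X|\mathcal P|$, the outcome is
\begin{align*}
f(\alpha;X)&\ll\frac1{Y|\mathcal P|}\sum_{(x,p)\in\mathcal A}|T(\bbeta(x,p))|+X^{1-\sigma}\\
&\ll X^{1+\eps}(XD)^{-1/(2w)}+X^{1-\sigma}.
\end{align*}
The theorem follows, provided that
\[
\frac{2-5/k-2/k^2}{k(k+1)}>\frac2{(k+3)^2}.
\]
This inequality is equivalent to $5k^3>14k^2+57k+18$, which holds for $k\ge 6$.
\end{proof}

Our mean value estimate uses the original diminishing ranges of Hardy and Littlewood. Put $\theta=1-1/k$, let $t$ be a natural number depending only on $k$, and define
\[
X_j=X^{\theta^{j-1}}\quad(1\le j\le t)\quad\text{and}\quad \Pi=X_1X_2\cdots X_t=X^{k-k\theta^t}.
\]

\begin{lemma}\label{lem2.2}
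Suppose that $\theta^t\le 2\sigma$, and let $F(\alpha)=f(\alpha;X_1)\cdots f(\alpha;X_t)$. Then
\[
\int_0^1|f(\alpha;X)|^{2k+2}|F(\alpha)|^2\dd\alpha\ll X^{k+2}\Pi^2.
\]
\end{lemma}

\begin{proof}
The integral of $|F(\alpha)|^2$ over $[0,1]$ counts the solutions of
\[
x_1^k+\dots+x_t^k=y_1^k+\dots+y_t^k\quad(X_j<x_j,y_j\le 2X_j).
\]
Fix $y_1,\dots,y_t$. Once $x_1,\dots,x_{j-1}$ are chosen, the equation confines $x_j^k$ to an interval of length $O(X_j^{k\theta})=O(X_j^{k-1})$, and this leaves $O(1)$ choices for $x_j$. Hence $\int_0^1|F(\alpha)|^2\dd\alpha\ll\Pi$.

By Dirichlet's approximation theorem and Theorem \ref{th2}, every $\alpha\in[0,1]$ satisfies
\[
|f(\alpha;X)|^{2k+2}\ll X^{2k+2}\biggl(X^{-2k\sigma}+\sum_{q=1}^\infty\sum_{a=0}^q\frac{q^{-2-2/k}}{(1+X^k|\alpha-a/q|)^2}\biggr).
\]
The double sum has integral $O(X^{-k})$, and $F(\alpha)\ll\Pi$. The mean value in the lemma is therefore
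\[
\ll X^{2k+2}\bigl(X^{-2k\sigma}\Pi+X^{-k}\Pi^2\bigr).
\]
Since $X^{-2k\sigma}\le X^{-k\theta^t}=X^{-k}\Pi$, the proof is complete.
\end{proof}

\section{The bound for $H(k)$}
No factor $X^\eps$ is lost in Lemma \ref{lem2.2}. It is therefore enough to save a power of $\log X$ from one further variable, and the classical theory of sums over primes does this. We need the following two facts from Hua's book.

\begin{itemize}
\item[(i)] For each $A>0$ there is a number $B=B(A,k)>0$ such that, whenever $Z$ is large, $(a,q)=1$ and $(\log Z)^B<q\le Z^k(\log Z)^{-B}$, one has
\[
\sum_{p\le Z}e(ap^k/q)\ll_A Z(\log Z)^{-A}.
\]
This is a case of \cite[Theorem 10]{Hua65}.

\item[(ii)] Write
\[
W(q,a)=\frac1{\varphi(q)}\sum_{\substack{b=1\\(b,q)=1}}^qe(ab^k/q)\quad\text{and}\quad
\mathfrak S(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^qW(q,a)^se(-an/q).
\]
Then $W(q,a)\ll q^{\eps-1/2}$ when $(a,q)=1$. Moreover, if $s\ge 3k+1$, then $\mathfrak S(n)\gg_s1$ uniformly for $n\equiv s\pmod{K(k)}$. See \cite[Lemma 8.5 and Theorem 12]{Hua65}.
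\end{itemize}

\begin{lemma}\label{lem3.1}
If $\theta^t\le 2\sigma$, then $H(k)\le 2t+2k+3$.
\end{lemma}

\begin{proof}
Put $s=2t+2k+3$ and $u=2k+5$. Since $\theta^k\ge\frac14>2\sigma$, we have $t>k$, and so $s\ge 3k+1$. Let $n\equiv s\pmod{K(k)}$ be large, define $X$ by $n=2uX^k$, and write $L=\log X$ and $\Xi=X^{k+3}\Pi^2$. Put
\[
g(\alpha;Z)=\sum_{Z<p\le 2Z}(\log p)e(\alpha p^k)\quad\text{and}\quad G(\alpha)=g(\alpha;X)^{k+1}\prod_{j=1}^tg(\alpha;X_j).
\]
The integral
\[
R(n)=\int_0^1g(\alpha;X)G(\alpha)^2e(-\alpha n)\dd\alpha
\]
is a weighted count of representations of $n$ as a sum of $s$ $k$th powers of primes, of which $u$ lie in $(X,2X]$. We show that $R(n)\gg\Xi$.

Take $A=s+1$ in (i), and put $Q=L^{B+1}$. Working modulo $1$, let $\mathfrak M$ be the union of the disjoint intervals $|\alpha-a/q|\le QX^{-k}$ with $1\le a\le q\le Q$ and $(a,q)=1$, and let $\mathfrak m$ be its complement.

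Suppose that $\alpha\in\mathfrak m$. Dirichlet's theorem provides coprime $a$ and $q$ with $1\le q\le X^k/Q$ and $|q\alpha-a|\le QX^{-k}$. Necessarily $q>Q$, so that $|\alpha-a/q|\le X^{-k}$, and (i) applies for all $Z\in[X,2X]$. By partial summation, $g(\alpha;X)\ll XL^{-s}$. Also, the mean square of $G$ is a weighted count of prime solutions of the equation underlying Lemma \ref{lem2.2}, with weights $O(L^{s-1})$. Hence
\begin{equation}\label{3.1}
\int_{\mathfrak m}|g(\alpha;X)G(\alpha)^2|\dd\alpha\ll XL^{-s}\cdot L^{s-1}X^{k+2}\Pi^2=\Xi L^{-1}.
\end{equation}

On $\mathfrak M$, write $\alpha=a/q+\xi X^{-k}$ with $q\le Q$ and $|\xi|\le Q$, and put $v(\xi)=\int_1^2e(\xi z^k)\dd z$. Each $X_j$ is a fixed positive power of $X$. So by the Siegel--Walfisz theorem, when $(b,q)=1$ and $X_j\le Z\le 2X_j$, the sum of $\log p$ over the primes $p\le Z$ with $p\equiv b\pmod q$ is $Z/\varphi(q)+O(X_jQ^{-6})$. Partial summation now gives
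\begin{align*}
g(\alpha;X)&=X\bigl(W(q,a)v(\xi)+O(Q^{-4})\bigr),\\
g(\alpha;X_j)&=X_j\bigl(W(q,a)+O(Q^{-4})\bigr)\quad(2\le j\le t).
\end{align*}
In the second formula we have used the bound $\xi X^{-k}p^k\ll Q/X$, valid for $p\le 2X_2$. As $\mathfrak M$ has measure $O(Q^3X^{-k})$, it follows that
\begin{equation}\label{3.2}
\int_{\mathfrak M}g(\alpha;X)G(\alpha)^2e(-\alpha n)\dd\alpha=\Xi\bigl(\mathfrak S(n;Q)J(Q)+O(Q^{-1})\bigr),
\end{equation}
where $\mathfrak S(n;Q)$ is the part of $\mathfrak S(n)$ with $q\le Q$, and
\[
J(Q)=\int_{-Q}^Qv(\xi)^ue(-2u\xi)\dd\xi.
\]

By (ii), we have $\mathfrak S(n;Q)=\mathfrak S(n)+O(Q^{-1})\gg1$. Next, $v(\xi)=\int_{\mathbb R}\psi(y)e(\xi y)\dd y$, where $\psi(y)=k^{-1}y^{1/k-1}$ for $1<y<2^k$ and $\psi(y)=0$ otherwise. Since $v(\xi)\ll(1+|\xi|)^{-1}$, Fourier inversion shows that, as $Q\to\infty$, the integral $J(Q)$ tends to the value at $2u$ of the $u$-fold convolution of $\psi$. This value depends only on $k$, and it is positive because $\psi$ is non-negative everywhere and positive near $2$. Thus \eqref{3.1} and \eqref{3.2} give $R(n)\gg\Xi$, as required.
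\end{proof}

\begin{proof}[The proof of Theorem \ref{th1}]
Take
\[
t=\Bigl\lceil(2k-1)\log\frac{k+3}2\Bigr\rceil.
\]
By convexity, $-\log\theta=\int_{k-1}^kz^{-1}\dd z\ge 2/(2k-1)$, and hence $\theta^t\le 4/(k+3)^2=2\sigma$. Lemma~\ref{lem3.1} therefore shows that
\[
H(k)\le(4k-2)\log\frac{k+3}2+2k+5.
\]
Since $(4k-2)\log(1+3/k)<12$ and $2\log 2<2$, we conclude that
\[
H(k)\le(4k-2)\log k-(4\log 2-2)k+19.
\]
Finally, when $k\ge57$ one has $(2\log 2-1)k\ge 22$, and \eqref{1.1} follows.
\end{proof}

\end{document}
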